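\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Nonsolvable length and shortest laws]
{A short proof that the laws of a finite group are longer
than its nonsolvable length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{nonsolvable length} $\lambda(G)$ of a finite group $G$ is the
least number of nonsolvable factors in a normal series of $G$ whose factors
are solvable or direct products of non-abelian simple groups.
{\sc Fumagalli}, {\sc Leinen} and {\sc Puglisi} settled a conjecture of
{\sc Larsen} by showing that every non-trivial law of $G$, and even of a
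Sylow $2$-subgroup of $G$, is longer than $\lambda(G)$. They deduced this
from a stronger theorem on permutation groups. We give a short proof of the
stronger theorem. Apart from the odd order theorem and the {\sc Schreier}
conjecture, it uses only textbook group theory.\vskip1ex
\noindent
MSC2020: 20B05, 20D20, 20E10.\\
Keywords: finite groups, nonsolvable length, group laws, permutation groups.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Consider a reduced word $w=w(x_1,\dots,x_k)$ in the free group on
$x_1,x_2,\ldots$\,. It is a \emph{law} of the group $G$ if $w(\ov g)=1$ for
all $\ov g\in G^k$. We write $\nu(G)$ for the length of a shortest
non-trivial law of the finite group $G$.

A law restricts the nonsolvable part of a finite group. By a theorem of
{\sc Jones} \cite{jones}, a given non-trivial law holds in only finitely many
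non-abelian finite simple groups. {\sc Larsen} conjectured that the
nonsolvable length $\lambda(G)$ is bounded in terms of $\nu(G)$ as well.
{\sc Bors} and {\sc Shalev} \cite{bors} obtained such bounds for certain
families of words, and {\sc Fumagalli}, {\sc Leinen} and {\sc Puglisi}
\cite{flp} proved the conjecture in general. The following three theorems are
theirs.

\begin{thmA}
The inequality $\lambda(G)<\nu(G)$ holds in every finite group $G$.
\end{thmA}

\begin{thmB}
If $G$ is a finite group and $w=w(x_1,\dots,x_k)$ is a non-trivial reduced
word of length at most $\lambda(G)$, then $w(\ov g)\ne1$ for some
$\ov g\in G^k$.
\end{thmB}

Both follow from a statement about group actions. For a reduced word
$w=y_1\cdots y_n$ with letters $y_i\in\{x_1^{\pm1},\dots,x_k^{\pm1}\}$, put
$w_0=1$ and $w_i=y_1\cdots y_i$.

\begin{defi}
A finite group $G$ acting on a set $\Omega$ \emph{separates} $w$ on $\Omega$
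if there are a point $\omega\in\Omega$, a $2$-subgroup $P$ of $G$ and a tuple
$\ov g\in P^k$ for which
\[
\omega w_0(\ov g),\ \omega w_1(\ov g),\ \dots,\ \omega w_n(\ov g)
\]
are $n+1$ different points.
\end{defi}

\begin{thmC}
Let the finite group $G$ act faithfully on $\Omega$, and let
$1\le n\le\lambda(G)$. Then $G$ separates every reduced word of length $n$ on
$\Omega$. Here $P$ can be taken to be a Sylow $2$-subgroup, and if $G$ is
transitive, then the point $\omega$ can be prescribed.
\end{thmC}

The proof in \cite{flp} starts from the reduction theorem of \cite{rare},
which provides a \emph{rarefied} subgroup whose non-abelian composition
factors come from an explicit list. It then uses dihedral subgroups of the
listed groups, induced modules over $\mathbb C$, and a detailed study of the
Frattini subgroup. The purpose of this note is to prove Theorem C without
these tools. The inductive step is a single elementary lemma
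(Lemma~\ref{lem:step}). It applies to subgroups which need not be simple or
dihedral: they only have to induce, on a certain set, a group whose order is
even and not a power of $2$. Such subgroups are easy to find.

We use two deep facts about a non-abelian finite simple group $S$, both of
which also underlie \cite{flp}. The order of $S$ is even \cite{ft}, and
$\mathrm{Out}(S)$ is solvable (the {\sc Schreier} conjecture, see
\cite{gls}). The classification of finite simple groups enters only through
the second fact.

Several ideas are borrowed. The induction through the action on the simple
factors of a chief factor is that of \cite{flp}. So are the use of a group of
odd order to single out one factor, the search for a point fixed by all
factors but one of a $p$-subgroup, and the case distinction in
Section~\ref{sec:main}. Correcting a tuple at the last letter of a word goes
back to {\sc Bhattacharjee} \cite{bhat} and {\sc Ab\'ert} \cite{abert};
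compare \cite[Lemma 3]{flp}. {\sc Leinen} and {\sc Puglisi} \cite{lp} pass
from a product action to the union of its coordinate sets in their work on
solvable groups.

As pointed out in \cite{flp}, Theorem C also answers, for the prime $2$, the
question of {\sc Khukhro} and {\sc Shumyatsky} \cite[Problem 1.3]{ks} whether
a law of the Sylow $p$-subgroups bounds the non-$p$-solvable length.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on words and mixed groups}

From now on all groups and sets are finite, and groups act on the right. The
set of orbits of a subgroup $A$ on $\Omega$ is denoted by $\Omega/A$. The
normalizer of $A$ acts on this set. If $(A_\delta)$ is a family of subgroups
which normalize each other, we put
$\wh A_\delta=\prod_{\varepsilon\ne\delta}A_\varepsilon$. A group is called
\emph{mixed} if its order is even and not a power of $2$. Non-abelian simple
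groups are mixed.

Every $2$-subgroup of a quotient of $G$ is the image of a $2$-subgroup of
$G$. Hence whether $G$ separates $w$ on $\Omega$ depends only on the
permutation group which $G$ induces on $\Omega$.

\begin{lemma}\label{lem:step}
Let the group $X$ act on $\Omega$, and let it act transitively on $\Delta$.
Let $Y_\delta$ $(\delta\in\Delta)$ be subgroups of $X$ which act trivially on
$\Delta$ and satisfy $Y_\delta^{\,x}=Y_{\delta x}$ for all $x\in X$; in
particular, they normalize each other. Suppose that
\begin{itemize}
\item[$(*)$] some $Y_\delta$ induces a mixed group on one of its orbits in
$\Omega/\wh Y_\delta$.
\end{itemize}
If $w$ is a reduced word of length $n$ and $X$ separates $w_{n-1}$ on
$\Delta$, then $X$ separates $w$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the disjoint union of the sets
$\Lambda_\delta=\Omega/\wh Y_\delta$. We call the points
$\omega[\delta]=\omega\wh Y_\delta\in\Lambda_\delta$ the \emph{coordinates}
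of $\omega\in\Omega$. The group $X$ acts on $\Lambda$ by
$\omega[\delta]\,x=(\omega x)[\delta x]$, and $Y_\delta$ fixes every point
outside $\Lambda_\delta$. So the normal subgroup $Y=\prod_\delta Y_\delta$ of
$X$ induces the same group on $\Lambda_\delta$ as $Y_\delta$ does.

Let $\Gamma\subseteq\Lambda$ be the $X$-orbit containing the orbit in $(*)$.
It meets every $\Lambda_\delta$, and $X$ permutes the $Y$-orbits in $\Gamma$
transitively. Hence there is an odd prime $p$ such that $Y$ induces on each
of these orbits a group of order divisible by $2p$.

Let $C$ be a Sylow $p$-subgroup of $Y$. By the Frattini argument
$X=YN_X(C)$, so $N_X(C)$ induces the same group on $\Delta$ as $X$. Thus
there are a $2$-subgroup $T_0\le N_X(C)$, a tuple $\ov g\in T_0^k$ and
$\delta\in\Delta$ such that the points $\delta_i=\delta w_i(\ov g)$
$(0\le i\le n-1)$ are distinct.
\vskip1ex

{\bf Step 1.} \emph{We enlarge $T_0$ to a $2$-group $T$ and choose a
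$T$-orbit $\Sigma$.}

Let $P$ be a Sylow $2$-subgroup of $X$ containing $T_0$. Since $Y_\delta$ is
subnormal in $X$, the group $P\cap Y_\delta$ is a Sylow $2$-subgroup of
$Y_\delta$, and so it acts non-trivially on $\Gamma$. It is normal in the
stabilizer $P_\delta$. Therefore some $z\in P\cap Y_\delta$ induces a central
involution of the group induced by $P_\delta$ on $\Gamma$. Choose
$\gamma\in\Gamma$ with $\gamma z\ne\gamma$, so that
$\gamma\in\Lambda_\delta$, and put
\[
Z=\langle z^x\mid x\in P\rangle,\qquad T=ZT_0\le P,\qquad \Sigma=\gamma T .
\]
For $x\in P$, the element $z^x$ acts on $\Gamma\cap\Lambda_\delta$ like $z$
if $\delta x=\delta$, and trivially otherwise. Hence
$\gamma Z=\{\gamma,\gamma z\}$, and $\Sigma$ consists of at most two
$T_0$-orbits.
\vskip1ex

{\bf Step 2.} \emph{There is a point $\omega\in\Omega$ with
$T_\omega\le T_\gamma$.}

Assume that $\Sigma$ contains a $Y$-orbit. As $T$ normalizes $Y$, the set
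$\Sigma$ is then a union of $Y$-orbits, and $C$ acts non-trivially on it.
Since $|\Sigma|$ is a power of $2$, the group $C$ also fixes a point of
$\Sigma$. The points of $\Sigma$ fixed by $C$ and those moved by $C$ thus
form two non-empty $T_0$-invariant sets, and each must be a single
$T_0$-orbit. So the number of moved points is both a power of $2$ and a
multiple of $p$, which is absurd.

Now take any $\omega\in\Omega$ with $\omega[\delta]=\gamma$. Since $\Sigma$
contains no $Y$-orbit, a coordinate $\omega[\varepsilon]\in\Sigma$ can be
moved out of $\Sigma$ by applying an element of $Y_\varepsilon$ to $\omega$.
This changes no other coordinate. We can therefore arrange that $\gamma$ is
the only coordinate of $\omega$ in $\Sigma$. The stabilizer $T_\omega$
permutes the coordinates of $\omega$ and preserves $\Sigma$, so it fixes
$\gamma$.
\vskip1ex

{\bf Step 3.} \emph{For some $\ov h\in T^k$, the points $\gamma w_i(\ov h)$
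$(0\le i\le n)$ are distinct.}

After renaming the variables and inverting one of them if necessary, we may
suppose that the last letter of $w$ is $y_n=x_1$. Put
$\gamma_i=\gamma w_i(\ov g)$. The points $\gamma_0,\dots,\gamma_{n-1}$ lie in
the disjoint sets $\Lambda_{\delta_0},\dots,\Lambda_{\delta_{n-1}}$. If
$\gamma_n$ is not among these points, take $\ov h=\ov g$.

Suppose that $\gamma_n=\gamma_j$ with $j<n$. The element
$u=z^{w_{n-1}(\ov g)}$ lies in $T\cap Y_{\delta_{n-1}}$. It moves
$\gamma_{n-1}$ and fixes $\gamma_0,\dots,\gamma_{n-2}$. Put
$\ov h=(ug_1,g_2,\dots,g_k)$. For $i\le n-1$, the passage from $\gamma_{i-1}$
to $\gamma_i$ uses the value of $g_1$ at $\gamma_{i-1}$ if $y_i=x_1$, and at
$\gamma_i$ if $y_i=x_1^{-1}$. As $w$ is reduced, $y_{n-1}\ne x_1^{-1}$, so
the value at $\gamma_{n-1}$ is not used. Hence $\gamma w_i(\ov h)=\gamma_i$
for $i\le n-1$. The last point $\gamma w_n(\ov h)=\gamma_{n-1}ug_1$ lies in
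$\Lambda_{\delta_j}$ and differs from $\gamma_{n-1}g_1=\gamma_j$. So it
differs from all of $\gamma_0,\dots,\gamma_{n-1}$.
\vskip1ex

For $i\ne j$, the element $w_i(\ov h)w_j(\ov h)^{-1}$ of $T$ moves $\gamma$
by Step 3, and hence it moves $\omega$ by Step 2. Thus $X$ separates $w$ on
$\Omega$.
\end{proof}

The second lemma uses three classical facts (see \cite{gor}). A group has a
normal $p$-complement if the normalizer of a Sylow $p$-subgroup is abelian
({\sc Burnside}). It also has one if the normalizers of all its non-trivial
$p$-subgroups are $p$-groups ({\sc Frobenius}). Finally, a group with a
fixed-point-free automorphism of order $2$ is abelian.

\begin{lemma}\label{lem:mixed}
Let $S$ be a non-abelian simple group, and let $P$ be a $2$-subgroup of
$\mathrm{Aut}(S)$. Then $S$ has a proper mixed subgroup $Y$ such that $Y^x$
is conjugate to $Y$ in $S$ for every $x\in P$.
\end{lemma}

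\begin{proof}
Put $E=SP\le\mathrm{Aut}(S)$. We need a mixed subgroup $Y<S$ with
$E=SN_E(Y)$. If $E=S$, then by the theorem of {\sc Frobenius} the normalizer
of some non-trivial $2$-subgroup will do.

Let $E>S$, let $C\ne1$ be a Sylow subgroup of $S$ of odd order, and put
$N=N_S(C)$. Then $E=SN_E(C)$. If $|N|$ is even, take $Y=N$. Otherwise let $T$
be a Sylow $2$-subgroup of $N_E(C)$, so that $E=ST$. Choose an involution
$t\in Z(T)$ and take $Y=C_S(t)$. This proper subgroup of $S$ is normalized by
$T$, and $|Y|\equiv|S|\equiv0\pmod 2$. By the theorem of {\sc Burnside}, the
$t$-invariant group $N$ is non-abelian. So $t$ fixes a non-trivial element of
$N$. This element has odd order, whence $Y$ is mixed.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A minimal counterexample and the plan of the proof}
\label{sec:plan}

For normal subgroups $M$ and $N$ of a group $G$, we have the elementary
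relations
\begin{gather*}
\lambda(G/N)\le\lambda(G)\le\lambda(N)+\lambda(G/N),\\
\lambda\big(G/(M\cap N)\big)=\max\{\lambda(G/M),\lambda(G/N)\}
\end{gather*}
(see \cite{ks} and \cite[Section 2]{rare}). The last one reflects the fact
that the solvable groups and the direct products of non-abelian simple groups
are formations closed under normal subgroups, and that products of such
classes are again formations.

Assume that some group $G\le\mathrm{Sym}(\Omega)$ with $\lambda(G)\ge n\ge1$
fails to separate a reduced word $w$ of length $n$ on $\Omega$. Choose such a
counterexample with $n$ minimal, and then with $|G|+|\Omega|$ minimal. Since
$G$ is nonsolvable, it contains an involution, and so $n\ge2$.

By the last relation above, there is a unique smallest normal subgroup $L$ of
$G$ with $\lambda(G/L)<n$, and $L\neq1$. Let $L/R$ be a chief factor of $G$.
Then $\lambda(G/R)\ge n>\lambda(G/L)$, so $L/R$ is non-abelian. Write
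\[
L/R=\prod_{\delta\in\Delta}S_\delta
\]
with simple groups $S_\delta$. Conjugation gives a transitive action of $G$
on $\Delta$, in which $L$ acts trivially. This notation remains in force
until Theorem C is proved.

\begin{lemma}\label{lem:min}
\begin{itemize}
\item[(a)] If $H\le G$ and $HR=G$, then $H=G$. In particular, $R$ lies in the
Frattini subgroup of $G$ and is nilpotent.
\item[(b)] $|\Delta|\ge2$, and $G$ separates $w_{n-1}$ on $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\lambda(H)\ge\lambda(G/R)\ge n$, and $H$ does not separate $w$
on $\Omega$. So $H=G$ by minimality.

(b) The centralizer $M=C_G(L/R)$ does not contain $L$, so
$\lambda(G/M)\ge n$. Let $K$ be the kernel of the action on $\Delta$. Then
$K/M$ lies between $\prod\mathrm{Inn}(S_\delta)$ and
$\prod\mathrm{Aut}(S_\delta)$. As in \cite{ks}, the {\sc Schreier} conjecture
gives $\lambda(K/M)=1$. Hence $\lambda(G/K)\ge n-1\ge1$. Thus $|\Delta|\ge2$,
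and the second claim follows from the minimality of $n$.
\end{proof}

In view of (b), we shall reach a contradiction by finding subgroups
$Y_\delta\le L$ to which Lemma~\ref{lem:step} applies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem C: reduction to $R=1$}

\begin{prop}\label{prop:R}
In the minimal counterexample, $R=1$.
\end{prop}

\begin{proof}
Otherwise $R$ contains a minimal normal subgroup $V$ of $G$, and $V$ is an
abelian $q$-group for some prime $q$. The group $G$ does not separate $w$ on
$\Omega/V$, since it would then do so on $\Omega$. As $|\Omega/V|<|\Omega|$,
the group induced on $\Omega/V$ has nonsolvable length less than $n$. Hence
$L$ preserves every $V$-orbit.

Choose a prime $p$ dividing $|L/R|$ such that exactly one of $p$ and $q$
equals $2$, and let $C$ be a Sylow $p$-subgroup of $L$. The set $F$ of fixed
points of $C$ in $\Omega$ meets every $V$-orbit, because these orbits have
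$q$-power size. Moreover $G=LN_G(C)$, so $N_G(C)$ induces the same group on
$\Delta$ as $G$. Let $L_\varepsilon$ be the preimage of $S_\varepsilon$ in
$L$. Then $C$ is the product of its normal subgroups
$C_\varepsilon=C\cap L_\varepsilon$. Put
\[
V_\varepsilon=C_V(\wh C_\varepsilon)\qquad\text{and}\qquad
Y_\varepsilon=C_\varepsilon V_\varepsilon\qquad(\varepsilon\in\Delta).
\]
The group $N_G(C)$ permutes the $Y_\varepsilon$ in the same way as their
indices. In particular $C$ normalizes each of them. Also, $V_\varepsilon$
centralizes $Y_\eta$ for $\eta\ne\varepsilon$. So the $Y_\varepsilon$
normalize each other. With $X=N_G(C)\prod_\varepsilon Y_\varepsilon$,
Lemma~\ref{lem:step} will give a contradiction once we have checked $(*)$.

Fix $\delta\in\Delta$. We claim that \emph{some point $\beta\in\Omega$ is
fixed by $\wh C_\delta$ but not by $C_\delta$.} If not, then $F$ is also the
set of fixed points of $\wh C_\delta$, and its setwise stabilizer $H$
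contains both $N_G(C)$ and $N_G(\wh C_\delta)$. Since $|\Delta|\ge2$, the
group $\wh C_\delta$ contains $C\cap R$ and is a Sylow $p$-subgroup of
$R\wh C_\delta$. The latter group is normalized by $L_\delta$, so the
Frattini argument gives $L_\delta\le RN_G(\wh C_\delta)\le RH$. As $N_G(C)$
is transitive on $\Delta$, we obtain $RH\ge LN_G(C)=G$. By
Lemma~\ref{lem:min}(a), $H=G$. Thus $F$ is $V$-invariant and meets every
$V$-orbit. This means $F=\Omega$, contrary to $C\ne1$. The claim follows.

Choose $\alpha\in F\cap\beta V$. The $p$-group $\wh C_\delta$ fixes $\alpha$
and $\beta$, so it acts by conjugation on the set
$\{v\in V\mid\alpha v=\beta\}$. This set is a coset in $V$, of $q$-power
size. Hence $\alpha v=\beta$ for some $v\in V_\delta$. From
$\wh Y_\delta=\wh C_\delta\wh V_\delta$ we get
\[
\alpha\wh Y_\delta=\alpha\wh V_\delta\qquad\text{and}\qquad
\beta\wh Y_\delta=\beta\wh V_\delta .
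\]
Since $C_\delta$ centralizes $\wh V_\delta$, it fixes every point of the
first set and no point of the second. So the two sets differ, and the
$q$-element $v^{-1}\in Y_\delta$ moves the point $\beta\wh Y_\delta$ of
$\Omega/\wh Y_\delta$. The $p$-group $C_\delta$ moves this point too, because
it cannot act without fixed points on a set of $q$-power size. This proves
$(*)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the three theorems}\label{sec:main}

\begin{proof}[Proof of Theorem C]
A faithful $G$-set contains a finite faithful $G$-subset, so it was no
restriction to consider finite sets. The $2$-group $P$ can always be enlarged
to a Sylow subgroup, and $(\omega,P,\ov g)$ can be replaced by
$(\omega a,P^a,\ov g^{\,a})$ for any $a\in G$. So it only remains to rule out
the counterexample of Section~\ref{sec:plan}. By Proposition~\ref{prop:R},
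$L=\prod_{\delta\in\Delta}S_\delta$. Let $\pi_\delta\colon L\to S_\delta$ be
the projections.
\vskip1ex

{\bf Case 1.} \emph{Some $S_\delta$ acts non-trivially on
$\Omega/\wh S_\delta$.}

Then the mixed simple group $S_\delta$ acts faithfully on one of its orbits
there. Lemma~\ref{lem:step}, with $X=G$ and $Y_\varepsilon=S_\varepsilon$,
gives a contradiction.
\vskip1ex

{\bf Case 2.} \emph{Every $S_\varepsilon$ acts trivially on
$\Omega/\wh S_\varepsilon$.}

This means that $\pi_\varepsilon(L_\omega)=S_\varepsilon$ for all
$\varepsilon\in\Delta$ and $\omega\in\Omega$. By Lemma~\ref{lem:min}(b), some
$2$-subgroup $P$ of $G$ separates $w_{n-1}$ on one of its orbits
$\Theta=\delta P\subseteq\Delta$. Apply Lemma~\ref{lem:mixed} to the group of
automorphisms of $S_\delta$ induced by $P_\delta$, and let
$Y_\delta<S_\delta$ be the resulting mixed subgroup. For every other
$\varepsilon\in\Theta$ choose a $P$-conjugate
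$Y_\varepsilon\le S_\varepsilon$ of $Y_\delta$. Put
\[
Y=\prod_{\varepsilon\in\Theta}Y_\varepsilon\qquad\text{and}\qquad
X=N_{PL}(Y).
\]
By the choice of $Y_\delta$, every $P$-conjugate of $Y$ is an $L$-conjugate
of $Y$. So $XL=PL$, and $X$ induces the same group on $\Theta$ as $P$. It
permutes the groups $Y_\varepsilon=Y\cap S_\varepsilon$ in the same way as
their indices. Lemma~\ref{lem:step}, with $\Theta$ in place of $\Delta$, will
give the final contradiction once we have checked $(*)$.

Choose a point $\omega\in\Omega$ which is not fixed by $S_\delta$. We first
recall the standard argument behind {\sc Scott}'s lemma on subdirect
products. The group $L_\omega\cap S_\delta$ is a proper normal subgroup of
$\pi_\delta(L_\omega)=S_\delta$, hence trivial. It is the intersection of the
normal subgroups $K_\varepsilon=L_\omega\cap\ker\pi_\varepsilon$
$(\varepsilon\in\Delta\setminus\{\delta\})$ of $L_\omega$, so their iterated
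commutator is trivial. Each $\pi_\delta(K_\varepsilon)$ is $1$ or $S_\delta$,
and $S_\delta$ is perfect. Hence $\pi_\delta(K_\eta)=1$ for some
$\eta\ne\delta$. So there is an isomorphism
$\varphi\colon S_\eta\to S_\delta$ with $\pi_\delta=\varphi\circ\pi_\eta$ on
$L_\omega$.

The group $S_\delta$ centralizes $\wh Y_\delta$ and therefore acts on
$\Omega/\wh Y_\delta$. If $s\in S_\delta$ fixes the point
$\omega\wh Y_\delta$, then $sy\in L_\omega$ for some $y\in\wh Y_\delta$,
whence $s=\varphi(\pi_\eta(y))$. Now $\pi_\eta(Y)$ is trivial or isomorphic
to $Y_\delta$. In either case, the stabilizer of $\omega\wh Y_\delta$ in
$S_\delta$ lies in a subgroup $U\le S_\delta$ with $U\cong Y_\delta$.

Let $A=O^2(Y_\delta)$ and $B=O^{2'}(Y_\delta)$ be the subgroups of $Y_\delta$
generated by its elements of odd order and by its $2$-elements, respectively.
Both are non-trivial proper subgroups of the simple group $S_\delta$, so
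their normalizers in $S_\delta$ have index at least $3$. If $s\in S_\delta$
and $A\le U^s$, then $A\le O^2(U)^s$, and equality holds because the orders
agree. All such $s$ therefore lie in a single coset of $N_{S_\delta}(A)$.
Likewise, all $s\in S_\delta$ with $B\le U^s$ lie in a single coset of
$N_{S_\delta}(B)$. Take $s\in S_\delta$ outside these two cosets. The
stabilizer of $\omega s\wh Y_\delta$ in $S_\delta$ lies in $U^s$, so both $A$
and $B$ move this point. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem C to the regular action of $G$, with $n$ the length of $w$. It
yields $\omega$ and $\ov g$ with $\omega w(\ov g)\ne\omega$, so that
$w(\ov g)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B, every non-trivial law of $G$ has length greater than
$\lambda(G)$. Since the tuple $\ov g$ was found inside a Sylow $2$-subgroup
$P$, we even have $\lambda(G)<\nu(P)\le\nu(G)$.
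\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
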